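\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{The solar angle from charged fermion masses in Pati-Salam unification with non-Abelian family symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a renormalisable Pati-Salam model with underlying $SU(3)\times SU(3)$ family symmetries in which charged fermion masses determine the solar angle, with no adjustable phase. At the unification scale we find $\cos^2\theta_{12}\cos^2\theta_{13}\simeq\frac34\big(1-\frac{m_em_s}{m_\mu m_d}\big)+\frac{2m_e}{m_\mu}$, whatever the parameters of the neutrino sector. After running this gives $\sin^2\theta_{12}=0.296$--$0.310$ for $\tan\beta\lesssim50$, in agreement with JUNO, whereas TM$_1$ mixing gives $0.318$ or more. A second relation, insensitive to the running, requires large leptonic CP violation. The model accommodates the measured $\theta_{13}$ and quark mixing.
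\end{abstract}

\section{Introduction \label{Intro}}

A non-Abelian Family Symmetry (FS) combined with a Grand Unified Theory (GUT) can turn measured properties of quarks into predictions for leptons. In \cite{IvoPS} this was pursued with the Pati-Salam (PS) group $SU(4)\times SU(2)_L\times SU(2)_R$ and separate FSs $SU(3)_{LF}\times SU(3)_{RF}$ for the left (L) and right (R) fermions. Familons along $(0,1,-1)$ and $(1,1,1)$ produce tri-bi-maximal (TB) neutrinos as in \cite{KingSO3,Ivo1}, and the second non-Abelian factor removes many unwanted terms. The basic model has $\theta_{13}\simeq3^\circ$. Its variants with larger $\theta_{13}$ involve further deviations from TB, small coefficients or a dedicated field, and make no sharp prediction for the angles. As we will see, the Yukawa terms listed there also give a $V_{cb}$ that is about a hundred times too small.

After the measurement of $\theta_{13}$, much attention moved to TM$_1$ mixing, which retains the first TB column \cite{CSD2,TM1}. It arises in particular in the Littlest Seesaw \cite{LS} and in the neutrino sector of the PS model \cite{AtoZ}. TM$_1$ gives $\sin^2\theta_{12}=0.318$. This is $2.4\sigma$ above the global fit \cite{Capozzi} that includes 207 days of JUNO data \cite{JUNO}, and supersymmetric running increases the difference. Larger groups can fix other columns that remain viable \cite{Dutta}. Alternatively one can add a rotation, either fitted or assigned by power counting, see e.g.\ \cite{Giarnetti,Kang,Barger}.

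GUTs supply such a rotation through the charged leptons. Its size follows from the quark sector, but its effect on $\theta_{12}$ also depends on its phase \cite{KingSO3,AntuschKing}. The work closest to ours is \cite{AHKS}, where TM$_1$ neutrinos are combined with block diagonal down quark and charged lepton matrices in $SU(5)$. There the phase is fitted to the lepton angles, and $\theta_{23}$ and $\delta$ are predicted. The textures of \cite{Ivo1,UTZ,UTZ2} have the same type of $(2,2)$ entry as ours, with phases that enter as parameters of a fit.

Here we show that the phase can be read off from the charged fermion masses. The $(2,2)$ entry of the mass matrices is the sum of a Georgi-Jarlskog (GJ) term \cite{GJ} and a term that the $(1,1,1)$ alignment ties to the $(1,2)$ entry. These interfere differently for the strange quark and the muon. The two masses therefore measure their relative phase, which also controls the correction to $\theta_{12}$. The result is
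\begin{equation}
\cos^2\theta_{12}\cos^2\theta_{13}\simeq\frac{6}{5+\kappa^2}\left[\frac34\left(1-\frac{m_e\,m_s}{m_\mu\,m_d}\right)+\frac{2m_e}{m_\mu}\right],
\label{eq:main}
\end{equation}
where $\kappa$ accounts for the running and lies between $1$ and about $1.06$ for $\tan\beta\lesssim50$. The double ratio in eq.(\ref{eq:main}) is measured to be $1/10.6$ rather than the GJ value $1/9$. This well known discrepancy lowers $\theta_{12}$ from its TM$_1$ value by about the amount that JUNO requires. To our knowledge this connection has not been noticed before.

A relation of this precision needs control over K\"ahler corrections, so we specify the messengers, following the strategy of \cite{IvoLuca}. With separate L and R symmetries they can be chosen to mix only with the R fermions. A different renormalisable model with PS and $SU(3)\times SU(3)$ symmetries can be found in \cite{Feldmann}.

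\section{A renormalisable Pati-Salam model with $SU(3)\times SU(3)$}

The fields are listed in Table \ref{ta:fields}. The model is supersymmetric. It has the usual R-symmetry, with $R=1$ for the fermions, messengers and singlets $S$, $N_\alpha$, $R=2$ for the driving fields, and $R=0$ for the rest. We give the Abelian charges in terms of independent generators $p,q_1,q_2,q_3,s,t,l$. Only finitely many renormalisable terms need to be forbidden, so generic integer values of these define a single $U(1)_F$, or a large enough $C_N$, with the same renormalisable superpotential.

As in \cite{IvoPS}, we take the breaking of the gauge symmetry and the splitting of the Higgs doublets as given. We assume that the vacuum expectation values (VEVs) of $\theta$, $\bar\theta$ and $\Sigma$ preserve the Standard Model group, and that no further field of this sector couples to the messengers. We also assume that the low energy theory is the MSSM, with its two doublets contained in $H_u$ and $H_d$ respectively. The only direction then available to $\Sigma$ is $B-L$, so an insertion of $\Sigma$ carries a factor
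\begin{equation}
k=1\quad\text{for quarks},\qquad k=-3\quad\text{for leptons}.
\end{equation}

\begin{table}
\begin{center}
\begin{tabular}{|c|c|cc|c|}
\hline
Field & PS & $SU(3)_{LF}$ & $SU(3)_{RF}$ & Abelian charge\\ \hline
$\Psi$ & $(4,2,1)$ & $3$ & $1$ & $0$\\
$\Psi^c$ & $(\bar4,1,2)$ & $1$ & $3$ & $0$\\ \hline
$H_d$ & $(1,2,2)$ & $1$ & $1$ & $-p-q_1$\\
$H_u$ & $(1,2,2)$ & $1$ & $1$ & $-p-q_1-s$\\
$\Sigma$ & $(15,1,1)$ & $1$ & $1$ & $q_1-q_2$\\
$\theta$ & $(4,1,2)$ & $1$ & $1$ & $t$\\ \hline
$\phi_{33}$ & $(1,1,1)$ & $\bar3$ & $\bar3$ & $p+q_1+s$\\
$\phi_{23}$ & $(1,1,1)$ & $\bar3$ & $1$ & $p$\\
$\phi_{123}$ & $(1,1,1)$ & $\bar3$ & $1$ & $p+q_1-q_2$\\
$\phi_\tau$ & $(1,1,1)$ & $\bar3$ & $1$ & $p+q_1-q_3$\\
$\phi_e$ & $(1,1,1)$ & $\bar3$ & $1$ & $l$\\
$\phi_\alpha$, $\alpha=1,2,3$ & $(1,1,1)$ & $1$ & $\bar3$ & $q_\alpha$\\
$\sigma$ & $(1,1,1)$ & $1$ & $1$ & $s$\\
$\sigma'$ & $(1,1,1)$ & $1$ & $1$ & $q_1-q_3+s$\\
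$\xi_\alpha$, $\alpha=1,2$ & $(1,1,1)$ & $1$ & $1$ & $2(q_\alpha+s+t)$\\ \hline
$X_d$ & $(\bar4,1,2)$ & $\bar3$ & $1$ & $p+q_1$\\
$X_u$ & $(\bar4,1,2)$ & $\bar3$ & $1$ & $p+q_1+s$\\
$Z_\alpha$, $\alpha=1,2,3$ & $(\bar4,1,2)$ & $1$ & $1$ & $q_\alpha$\\
$U_\alpha$, $\alpha=1,2$ & $(\bar4,1,2)$ & $1$ & $1$ & $q_\alpha+s$\\
$N_\alpha$, $\alpha=1,2$ & $(1,1,1)$ & $1$ & $1$ & $-q_\alpha-s-t$\\
$S$ & $(1,1,1)$ & $1$ & $1$ & $-q_3-t$\\ \hline
\end{tabular}
\caption{Fields and charges. The messengers $X$, $Z$, $U$ and the field $\theta$ have barred partners with conjugate quantum numbers. The driving fields are described in section \ref{sec:VEVs}. \label{ta:fields}}
\end{center}
\end{table}

\subsection{Vacuum alignment \label{sec:VEVs}}

We take the exact FS to be the subgroup $A_4\times A_4$, although the terms involving the fermions will respect the full $SU(3)\times SU(3)$. The alignment in \cite{IvoPS} uses soft terms and requires some allowed cross terms to be absent. We use instead standard $A_4$ F-term conditions, of the kind employed in \cite{AKLS,CSD2}.

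In the real basis of $A_4$ the invariant product is $u\cdot v=\sum_iu^iv^i$. The general triplet product is $(u\star v)^i=\lambda\,u^{i+1}v^{i+2}+\lambda'u^{i+2}v^{i+1}$, with indices modulo 3 and generic couplings $\lambda,\lambda'$. We introduce one driving multiplet, with conjugate quantum numbers, for each product in
\begin{align}
&\phi_\tau\star\phi_\tau=0,\qquad \phi_e\star\phi_e=0,\qquad \phi_\tau\cdot\phi_e=0,\label{eq:F1}\\
&(\phi_{123}\phi_{123})_{1'}=(\phi_{123}\phi_{123})_{1''}=0,\qquad \phi_{23}\cdot\phi_{123}=0,\qquad\phi_{23}\cdot\phi_e=0,\label{eq:F2}\\
&\phi_\alpha\star\phi_\alpha=0,\qquad\phi_\alpha\cdot\phi_{\alpha'}=0\quad(\alpha\neq\alpha'),\label{eq:F3}\\
&\phi_\tau\star\phi_{33}=0,\qquad\phi_3\star\phi_{33}=0.\label{eq:F4}
\end{align}
The two products in the last line act on the L and on the R index respectively. No other renormalisable term can couple to these driving fields. Indeed $p$ and $l$ count the familons with an L index, $s$ excludes additional $\phi_{33}$, $\sigma$, $\sigma'$ or $\xi_\alpha$, and the $q_\alpha$ identify the remaining fields. The equations above are therefore the complete F-term conditions. The F-terms of the familons vanish when the driving fields do.

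Consider any solution in which all familons are non-zero. The condition $\phi\star\phi=0$ allows only one non-zero component. Eq.(\ref{eq:F1}) then puts $\phi_e$ and $\phi_\tau$ on different axes, and eq.(\ref{eq:F3}) does the same for the three R familons. The first two conditions in eq.(\ref{eq:F2}) make the squares of the components of $\phi_{123}$ equal, and the last two then fix $\phi_{23}$. Finally eq.(\ref{eq:F4}) removes all but one entry of $\phi_{33}$. Denoting the axes by $e_1,e_2,e_3$, we have up to permutations and signs
\begin{equation}
\begin{gathered}
\langle\phi_{23}\rangle\propto a\equiv(0,1,-1)^T,\qquad\langle\phi_{123}\rangle\propto b\equiv(1,1,1)^T,\\
\langle\phi_e\rangle\propto e_1,\qquad\langle\phi_\tau\rangle\propto e_3,\qquad\langle\phi_\alpha\rangle\propto e_\alpha,\qquad\langle\phi_{33}\rangle\propto e_3e_3^T .
\end{gathered}
\end{equation}
The permutations and signs are unitary changes of basis for the fermions, so all these vacua give the same physics.

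Linearising the conditions shows that only the complex magnitudes are flat directions. We suppose that these and the singlet VEVs are fixed by radiatively driven soft masses, as in \cite{IvoPS}, and we treat them as free parameters. The other familon components have masses of the order of the VEVs, so soft terms have a negligible effect on the directions.

\subsection{Charged fermions \label{sec:charged}}

Omitting an independent complex coupling in each term, and writing $M$ for the various messenger masses, the superpotential is $P_d+P_u+P_N$ with
\begin{align}
P_d={}&\Psi_iH_dX_d^i+\bar X_{d\,i}\left(MX_d^i+\phi_\tau^iZ_3+\phi_{23}^iZ_1+\phi_{123}^iZ_2\right)\nonumber\\
&+\sum_\alpha\bar Z_\alpha\left(MZ_\alpha+\phi_\alpha^j\Psi^c_j\right)+\bar Z_1\Sigma Z_2,\\
P_u={}&\Psi_iH_uX_u^i+\bar X_{u\,i}\left(MX_u^i+\phi_{33}^{ij}\Psi^c_j+\phi_{23}^iU_1+\phi_{123}^iU_2+\sigma X_d^i\right)\nonumber\\
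&+\bar U_1\left(MU_1+\sigma Z_1+\sigma'Z_3+\Sigma U_2\right)+\bar U_2\left(MU_2+\sigma Z_2\right),\\
P_N={}&\theta\left(SZ_3+N_1U_1+N_2U_2\right)+\xi_1N_1^2+\xi_2N_2^2.
\end{align}
These are all the allowed renormalisable terms with two $R=1$ fields, as can be checked from Table \ref{ta:fields}. The field $\Psi$ can couple only to $HX$, and the charges pair $H_d$ with $X_d$ and $H_u$ with $X_u$. Familons with an L index must link $\bar X$ to $\Psi^c$, $Z$ or $U$ in order to cancel $p$, and the other charges select the six couplings shown. The R familons can only link $\bar Z_\alpha$ to $\Psi^c$. The only charge differences between messengers that match a family singlet are $q_1-q_2$, $s$ and $q_1-q_3+s$. Finally $t$ restricts $\theta$ and $\xi_\alpha$ to the terms in $P_N$, and leaves no coupling for $\bar\theta$.

The barred messengers appear linearly. Their F-terms express the other messengers through the components $\psi_j$ of $\Psi^c$:
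\begin{equation}
\begin{aligned}
&Z_3=r_3\psi_3,\qquad Z_2=r_2\psi_2,\qquad Z_1=r_1\psi_1+k\zeta Z_2,\\
&U_2=u_2Z_2,\qquad U_1=u_1Z_1+u_3Z_3+k\zeta'U_2,\\
&X_d=f_3Z_3\,e_3+f_1Z_1\,a+f_2Z_2\,b,\\
&X_u=g_3\psi_3\,e_3+g_1U_1\,a+g_2U_2\,b+\rho X_d .
\end{aligned}
\label{eq:mess}
\end{equation}
Each of $r_\alpha,u_\alpha,f_\alpha,g_\alpha,\zeta,\zeta',\rho$ is a coupling times a VEV over a mass. Each contains its own coupling, so they are independent parameters. Up to overall factors, the Yukawa matrices in the superpotential are
\begin{equation}
T_{d,e}=\begin{pmatrix}0&C&0\\A&C+kB&0\\-A&C-kB&y\end{pmatrix},\qquad
T_u=\begin{pmatrix}0&C_u&0\\A_u&C_u+B_u&x\\-A_u&C_u-B_u&y_u-x\end{pmatrix},
\label{eq:T}
\end{equation}
with rows labelled by the L index and
\begin{equation}
\begin{gathered}
A=f_1r_1,\qquad B=f_1\zeta r_2,\qquad C=f_2r_2,\qquad y=f_3r_3,\\
A_u=(g_1u_1+\rho f_1)r_1,\qquad B_u=A_uB/A+g_1\zeta'u_2r_2,\qquad C_u=(g_2u_2+\rho f_2)r_2,\\
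x=g_1u_3r_3,\qquad y_u=g_3+\rho y.
\end{gathered}
\end{equation}

The form of $T_{d,e}$ is protected beyond the renormalisable level. A monomial multiplying $\Psi\Psi^cH_d$ has charge $p+q_1$. With independent generators, it contains no field charged under $s$ or $l$, and exactly one of $\phi_\tau$, $\phi_{23}$, $\phi_{123}$. Balancing the $q_\alpha$ leaves only $\phi_\tau\phi_3$, $\phi_{23}\phi_1$, $\phi_{23}\phi_2\Sigma$ and $\phi_{123}\phi_2$, apart from factors of $\theta\bar\theta$ suppressed by the cutoff.

Since $\Psi$ mixes with no heavy field, its K\"ahler metric stays canonical at tree level, however large the VEVs are. The light R fermions have metric $K=1+\sum\mu^\dagger\mu$, where $\mu$ runs over the rows of coefficients that express the messenger components in terms of the $\psi_j$. The physical Yukawa matrices are $Y\propto TK^{-1/2}$. The entry $K_{33}$ can be large, and it is independent of $k$.

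The other entries of $K-1$ are small. We take the couplings to $H_{u,d}$ and $\zeta,\zeta'$ of order one, and $f_1,g_1\gtrsim0.3$. Then $K_{13},K_{23}$ are at most of order $y_\mu$, and the upper $2\times2$ block of $K-1$ is of order $\eta\sim(y_\mu/f_1)^2\lesssim10^{-2}$.

To see the effect of $K$ and of the third row, let $M_f$ be the upper $2\times2$ block of $T_f$ for $f=d,e$. Define
\begin{equation}
n=(2,-1,-1)^T,\qquad n^Ta=n^Tb=0 .
\end{equation}
Direct multiplication shows that the first two rows of $T_f^{-1}$ are $(M_f^{-1},\,0)$ and the third row is $-n^T/y$. We also have $(YY^\dagger)^{-1}\propto(T^{-1})^\dagger KT^{-1}$. For $K=\mathrm{diag}(1,1,K_{33})$ this gives exactly
\begin{equation}
(Y_fY_f^\dagger)^{-1}\propto\begin{pmatrix}(M_fM_f^\dagger)^{-1}&0\\0&0\end{pmatrix}+\frac{K_{33}}{|y|^2}\,nn^T .
\label{eq:inverse}
\end{equation}
For the leptons, the last term is of order $1/m_\tau^2$, while the first has non-zero eigenvalues $1/m_e^2$ and $1/m_\mu^2$. Treating the last term and the small entries of $K$ as perturbations, we find:
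\begin{itemize}
\item $m_e$ and $m_\mu$ are those of $M_e$, with relative corrections $O(\eta,\,m_\mu^2/m_\tau^2)$;
\item the L electron state is that of $M_e$, with corrections $O(\eta\,m_e/m_\mu,\,y_\mu m_e/m_\tau)$;
\item the L tau state is $e_3$, with corrections $O(m_\mu^2/m_\tau^2)$.
\end{itemize}
The analogous corrections for down quarks are smaller, or equally negligible. We drop all of them until section \ref{sec:data}. Since $\det M_f=-AC$ in both sectors, the GUT scale masses obey
\begin{equation}
m_b=m_\tau,\qquad m_dm_s=m_em_\mu .
\label{eq:GJ}
\end{equation}

The same argument shows the difficulty with $V_{cb}$ in \cite{IvoPS}. The Yukawa terms listed there give a third column along $e_3$ in both quark sectors, so that $V_{cb}=O(m_s^2/m_b^2)$. In our model $V_{cb}$ comes from the entry $x$ of $T_u$, so it originates in the up sector as in \cite{AHKS}.

The L top state lies along $(0,x,y_u-x)$ and has no first component. If $\theta_d$ is the L mixing angle of $M_d$, it follows that
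\begin{equation}
\tan\theta_d=|V_{td}/V_{ts}| .
\label{eq:thetad}
\end{equation}
This is the only restriction from the up sector. The parameters $x$ and $y_u$ give any top mass and any top direction orthogonal to $e_1$. Projected orthogonally to that direction, the first two columns of $T_u$ form a $2\times2$ matrix with a vanishing $(1,1)$ entry and three free entries. Every positive $2\times2$ matrix can be written as $mm^\dagger$ with $m$ of this triangular form. Hence $m_u$, $m_c$, $m_t$ and the whole CKM matrix can be reproduced once eq.(\ref{eq:thetad}) holds.

\subsection{Deviations from tri-bi-maximal neutrinos \label{sec:deviations}}

For the neutral states, eq.(\ref{eq:mess}) applies with $k=-3$. The singlet $S$ also appears linearly, and its F-term imposes $Z_3=0$, that is $\psi_3=0$. The third R neutrino forms a Dirac pair with $S$ and makes no contribution to the light masses.

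We use $U_1,U_2$ as coordinates for the two remaining states. Then $Z_2=U_2/u_2$ and $Z_1=(U_1+3\zeta'U_2)/u_1$, so
\begin{equation}
X_u=\Big(g_1+\frac{\rho f_1}{u_1}\Big)U_1\,a+\Big(g_2+\frac{\rho f_2}{u_2}\Big)U_2\,(b+w\,a),
\end{equation}
where
\begin{equation}
w=\frac{3\rho f_1\zeta'u_2}{u_1(g_2u_2+\rho f_2)}=\frac{3\rho A}{A_u-\rho A}\;\frac{B_u-A_uB/A}{C_u}.
\label{eq:w}
\end{equation}
The F-terms of $U_1$ and $U_2$ now give $N_1\propto(\nu\cdot a)H_u/\langle\theta\rangle$ and $N_2\propto\nu\cdot(b+wa)H_u/\langle\theta\rangle$. Substituting these in the $\xi_\alpha$ terms, we obtain the exact tree level mass matrix
\begin{equation}
m_\nu=m_a\,aa^T+m_b\,(b+wa)(b+wa)^T,\qquad m_\nu\,n=0,
\label{eq:mnu}
\end{equation}
with free complex coefficients $m_a\propto\langle\xi_1\rangle$ and $m_b\propto\langle\xi_2\rangle$. The up quark hierarchy drops out because the same messengers enter the Dirac and Majorana terms, an instance of the screening discussed in \cite{screening}. Columns of the form $b+wa$, and their relation to TM$_1$, are familiar from \cite{CSD2,LS}.

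For $\rho=0$ the neutrinos are exactly TB. The deviation comes entirely from the term $\bar X_u\sigma X_d$. This term belongs to the Yukawa sector, as favoured in \cite{IvoPS}. It needs no field of its own, and it is allowed by every Abelian symmetry of the other terms. The observed $\theta_{13}$ needs $|w|\sim2$ \cite{LS}. With $|B_u/C_u|\simeq|V_{cb}/V_{ub}|\simeq11$, this corresponds to $|\rho f_1/g_1u_1|\sim0.06$. Up to couplings this is the ratio of the masses of $U_1$ and $X_d$, so we need a mild hierarchy between the two.

By eq.(\ref{eq:w}), $w$ can be varied freely at fixed $T_u$, apart from one exceptional value. Moreover, any symmetric matrix annihilating $n$ can be written as $\gamma_1aa^T+\gamma_2(ab^T+ba^T)+\gamma_3bb^T$. For $\gamma_3\neq0$ this is eq.(\ref{eq:mnu}) with $m_b=\gamma_3$, $w=\gamma_2/\gamma_3$ and $m_a=\gamma_1-\gamma_2^2/\gamma_3$. The model therefore predicts one massless neutrino and its flavour content. The two non-zero masses, $\theta_{13}$, $\theta_{23}$ and the Majorana phase are free.

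\subsection{The solar angle \label{sec:solar}}

We now compute the flavour content of the massless state. It is useful to keep the lepton factor $k\neq1$ as an arbitrary real number. Define
\begin{equation}
R_d=\frac{m_s}{m_d},\qquad R_e=\frac{m_\mu}{m_e},\qquad S_f=R_f+\frac1{R_f},\qquad z_d=1+\frac BC,\qquad z_e=1+\frac{kB}{C}.
\end{equation}
Rescale $M_d$ and $M_e$ by a common factor so that $|AC|=1$, and put $c=|C|^2$. Then
\begin{equation}
M_fM_f^\dagger=\begin{pmatrix}c&c\,z_f^*\\c\,z_f&c^{-1}+c\,|z_f|^2\end{pmatrix}
\label{eq:MM}
\end{equation}
has unit determinant, so its eigenvalues are $R_f$ and $1/R_f$. The $(1,1)$ entry for $f=d$ and the two traces give
\begin{equation}
c=R_d\sin^2\theta_d+\frac{\cos^2\theta_d}{R_d},\qquad c\,|z_f|^2=S_f-c-\frac1c .
\label{eq:c}
\end{equation}
Thus $|z_d|$ and $|z_e|$ are both known.

They are related by $kz_d=z_e+k-1$. The squared modulus of this equation is $k^2|z_d|^2=|z_e|^2+2(k-1)\,\mathrm{Re}\,z_e+(k-1)^2$, which determines the real part of $z_e$:
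\begin{equation}
h\equiv c\,\mathrm{Re}\,z_e=\frac{k^2(S_d-c-1/c)-(S_e-c-1/c)-(k-1)^2c}{2(k-1)} .
\label{eq:h}
\end{equation}
This step fixes the phase of the charged lepton rotation up to its sign. Because $n$ is real, the sign will not matter.

The projector on the L electron state is $\Pi_e=(R_e-M_eM_e^\dagger)/(R_e-1/R_e)$. Let $n'=(2,-1)^T$ be the upper part of $n$. From eq.(\ref{eq:MM}) we have $n'^TM_eM_e^\dagger n'=S_e+3c-4h$, so
\begin{equation}
F\equiv n'^T\Pi_e\,n'=\frac{5R_e-S_e-3c+4h}{R_e-1/R_e}.
\label{eq:Fgeneral}
\end{equation}
In the charged lepton mass basis, the components of $n$ have squared moduli $F$, $5-F$ and $1$.

For $k=-3$, eq.(\ref{eq:h}) becomes $h=3c+1/c+(S_e-9S_d)/8$, and we obtain
\begin{equation}
F=\frac{9(R_e-S_d)+18c+8/c-1/R_e}{2\,(R_e-1/R_e)} .
\label{eq:F}
\end{equation}
With eqs.(\ref{eq:thetad}) and (\ref{eq:c}), this involves only $m_\mu/m_e$, $m_s/m_d$ and $|V_{td}/V_{ts}|$. These ratios are practically unaffected by running. They are also unaffected by supersymmetric thresholds if the first two sfermion families are degenerate \cite{AntuschMaurer}, which we assume.

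The neutrino mass matrix does run. At one loop in the MSSM, keeping only $y_\tau$ among the flavour dependent terms, the low energy matrix in the charged lepton basis is proportional to $Im_\nu I$ \cite{CP,AKM}, where
\begin{equation}
I=\mathrm{diag}(1,1,1/\kappa),\qquad\ln\kappa=\frac1{16\pi^2}\int_{M_{SUSY}}^{M_{GUT}}y_\tau^2\;d\ln\mu\;\geq0 .
\end{equation}
The null vector is multiplied by $I^{-1}$. It is mostly of electron flavour, so it must be $\nu_1$. The ordering is therefore normal with $m_1=0$, and the first column of the mixing matrix is
\begin{equation}
\left(|U_{e1}|^2,\ |U_{\mu1}|^2,\ |U_{\tau1}|^2\right)=\frac{\left(F,\ 5-F,\ \kappa^2\right)}{5+\kappa^2}.
\label{eq:column}
\end{equation}
Eqs.(\ref{eq:F}) and (\ref{eq:column}) are our main result. They do not depend on $m_a$, $m_b$ or $w$, and they hold in any model with the matrices $T_{d,e}$, a canonical L metric, $m_\nu n=0$ and eq.(\ref{eq:thetad}). TM$_1$ corresponds to $F=4$.

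Even the dependence on quark mixing is very weak. The combination $18c+8/c$ has a minimum of $24$ at $c=2/3$, and its actual value is $24.8$. Setting it to $24$ and dropping the terms $1/R_d$ and $1/R_e$ gives eq.(\ref{eq:main}), which differs from the full result by $2\times10^{-4}$.

\subsection{Comparison with data \label{sec:data}}

The lattice averages $m_s/m_{ud}=27.23$ and $m_u/m_d=0.465\pm0.024$ \cite{FLAG} give $R_d=19.94\pm0.33$. The ratio of the lepton pole masses is $206.77$. Converting to running masses multiplies it by $1+\frac{3\alpha_{em}}{2\pi}\ln206.77$, so $R_e=210.6$. With $|V_{td}/V_{ts}|=0.207\pm0.003$ \cite{PDG} we find
\begin{equation}
c=0.867,\qquad h=7.59,\qquad F=4.132\pm0.007 .
\end{equation}
These values are realised by
\begin{equation}
|A/C|=1.15,\qquad B/C=4.99\,e^{\pm i(121\pm2)^\circ},
\end{equation}
so the texture does reproduce all three inputs. The phase is compatible with $2\pi/3$, although we do not impose that value.

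To estimate $\kappa$, we use the fact that the same running reduces $m_\mu/m_\tau$ at the GUT scale by a factor $\kappa^3$. The values of this ratio in \cite{RossSerna} are $0.059$, $0.054$ and $0.050$ for $\tan\beta=10$, $38$ and $50$. The resulting predictions are in Table \ref{ta:results}. We compare with the normal ordering fit of \cite{Capozzi}, which has $\sin^2\theta_{12}=0.3047^{+0.0057}_{-0.0054}$ and $\sin^2\theta_{13}=0.02218$.

\begin{table}
\begin{center}
\begin{tabular}{|cc|cc|cc|}
\hline
 & & \multicolumn{2}{c|}{Eq.(\ref{eq:column})} & \multicolumn{2}{c|}{TM$_1$ at the GUT scale}\\
$\tan\beta$ & $\kappa$ & $\sin^2\theta_{12}$ & Pull & $\sin^2\theta_{12}$ & Pull\\ \hline
$10$ & $1.00$ & $0.296$ & $-1.7$ & $0.318$ & $+2.4$\\
$38$ & $1.03$ & $0.303$ & $-0.4$ & $0.325$ & $+3.6$\\
$50$ & $1.06$ & $0.310$ & $+0.9$ & $0.332$ & $+4.8$\\ \hline
\end{tabular}
\caption{The solar angle at low energy. The pulls use only the experimental error of \cite{Capozzi}. \label{ta:results}}
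\end{center}
\end{table}

There is an independent reason to prefer large $\tan\beta$. As in other GJ models, eq.(\ref{eq:GJ}) needs threshold corrections to the down-type masses, here of about $-25\%$. Corrections of this order arise at large $\tan\beta$ for a suitable sign of the gluino mass, and the benchmark used for this purpose in \cite{RossSerna} has $\tan\beta=38$. For that value we obtain
\begin{equation}
\sin^2\theta_{12}=0.303\pm0.003 .
\end{equation}
The error is an estimate with three parts. The uncertainty of $R_d$ gives $0.001$. The corrections dropped in section \ref{sec:charged} change $R_e$ and $R_d$ by at most about $1\%$, which gives up to $0.001$. An uncertainty of $0.01$ in $\kappa$ gives $0.002$. It is meant to cover the third neutrino Yukawa coupling and the loop thresholds at the messenger scale, which we have not computed.

The ratio of the first two entries of eq.(\ref{eq:column}) is a second prediction, independent of $\kappa$:
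\begin{equation}
\left|\frac{U_{\mu1}}{U_{e1}}\right|^2=\frac{5-F}{F}=0.210\pm0.002 .
\end{equation}
In the standard parametrisation, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, it reads
\begin{equation}
\cos\delta=\frac{0.210\,c_{12}^2c_{13}^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\end{equation}
At the best fit $s_{23}^2=0.491$ this gives $\cos\delta=-0.29$, with an error of about $0.06$ from the other inputs. The solution $\delta=1.41\pi$ lies between the $1\sigma$ and $2\sigma$ limits of \cite{Capozzi}. Over the $3\sigma$ range $0.444\leq s_{23}^2\leq0.574$, the central value of $\cos\delta$ runs from $-0.49$ to $0.06$. CP violation is therefore always large, with $|\sin\delta|\gtrsim0.85$.

The relation is also sensitive to the direction of the GJ field. In \cite{IvoPS} this field points along the R hypercharge, which gives $k=+3$. Eqs.(\ref{eq:h}) and (\ref{eq:Fgeneral}) then yield
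\begin{equation}
F=\frac{5R_e-2S_e+9S_d-15c-8/c}{R_e-1/R_e}\leq3.75,
\end{equation}
where we used $15c+8/c\geq2\sqrt{120}$ and the central mass ratios. This implies $\sin^2\theta_{12}\geq0.36$ for any $\theta_d$ and any $\kappa\geq1$, far above the $3\sigma$ limit of $0.322$. With the texture $T_{d,e}$ and $m_\nu n=0$, the hypercharge direction is therefore excluded for every choice of Majorana masses. The direction $B-L$ is a discrete choice that we made knowing the data, but no continuous parameter has been adjusted to $\theta_{12}$.

\section{Conclusion}

We have constructed a renormalisable Pati-Salam model with separate non-Abelian family symmetries for the L and R fermions. Its familon directions follow from the complete F-term conditions, its L K\"ahler metric is uncorrected at tree level, and it accommodates $V_{cb}$ and $\theta_{13}$. The phase of the charged lepton correction to TM$_1$ mixing, a free parameter in comparable GUT models, is fixed by $m_\mu/m_e$, $m_s/m_d$ and $|V_{td}/V_{ts}|$. This determines the first column of the lepton mixing matrix up to the running. The solar angle agrees with JUNO better than TM$_1$ does, and a second relation requires large CP violation.

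The price is a larger field content than in \cite{IvoPS}, including eleven vector-like messenger pairs that limit the perturbative range above their masses. The angles $\theta_{13}$ and $\theta_{23}$ are fitted, and the gauge symmetry breaking sector is assumed. The model would be excluded by a solar angle clearly outside $0.29\lesssim\sin^2\theta_{12}\lesssim0.315$, by approximate CP conservation in neutrino oscillations, or by an inverted mass ordering.

\begin{thebibliography}{99}

\bibitem{IvoPS}
I.~de Medeiros Varzielas, {\it Non-Abelian family symmetries in Pati-Salam unification}, arXiv:1111.3952.

\bibitem{KingSO3}
S.~F. King, {\it Predicting neutrino parameters from SO(3) family symmetry and quark-lepton unification}, JHEP {\bf 08} (2005) 105, hep-ph/0506297.

\bibitem{Ivo1}
I.~de Medeiros Varzielas and G.~G. Ross, {\it SU(3) family symmetry and neutrino bi-tri-maximal mixing}, Nucl. Phys. {\bf B733} (2006) 31, hep-ph/0507176.

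\bibitem{CSD2}
S.~Antusch, S.~F. King, C.~Luhn and M.~Spinrath, {\it Trimaximal mixing with predicted $\theta_{13}$ from a new type of constrained sequential dominance}, arXiv:1108.4278.

\bibitem{TM1}
I.~de Medeiros Varzielas and L.~Lavoura, {\it Flavour models for TM$_1$ lepton mixing}, arXiv:1212.3247.

\bibitem{LS}
S.~F. King, {\it Littlest Seesaw}, arXiv:1512.07531.

\bibitem{AtoZ}
S.~F. King, {\it A to Z of Flavour with Pati-Salam}, arXiv:1406.7005.

\bibitem{Capozzi}
F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, {\it Global analysis of neutrino oscillations and mass ordering in the light of JUNO}, arXiv:2612.34662.

\bibitem{JUNO}
JUNO Collaboration, {\it Measurement of Neutrino Oscillation Parameters at JUNO and Indication of the Neutrino Mass Ordering}, arXiv:2609.37895.

\bibitem{Dutta}
D.~Dutta, S.~Goswami, M.~Kashav and K.~M. Patel, {\it Testing predictions of discrete flavour and modular symmetries at DUNE and Hyper-K with JUNO constraints}, arXiv:2601.18397.

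\bibitem{Giarnetti}
A.~Giarnetti, S.~Marciano and D.~Meloni, {\it Constraining the Neutrino Mixing Matrix via Single-Sector Charged-Lepton Rotations in the JUNO Precision Era}, arXiv:2603.29876.

\bibitem{Kang}
S.~K. Kang and R.~Kumar, {\it Leptonic CP phase correlations from modified TBM mixing and its modular $A_4$ realization in light of the latest JUNO results}, arXiv:2611.41339.

\bibitem{Barger}
V.~Barger, {\it Level-Four Modular Symmetry Selected by the Harmonic Pattern of Quark and Lepton Masses}, arXiv:2609.09262.

\bibitem{AntuschKing}
S.~Antusch and S.~F. King, {\it Charged lepton corrections to neutrino mixing angles and CP phases revisited}, hep-ph/0508044.

\bibitem{AHKS}
S.~Antusch, C.~Hohl, C.~K. Khosa and V.~Susi\v{c}, {\it Predicting $\delta^{\rm PMNS}$, $\theta_{23}^{\rm PMNS}$ and fermion mass ratios from flavour GUTs with CSD2}, arXiv:1808.09364.

\bibitem{UTZ}
I.~de Medeiros Varzielas, G.~G. Ross and J.~Talbert, {\it A Unified Model of Quarks and Leptons with a Universal Texture Zero}, arXiv:1710.01741.

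\bibitem{UTZ2}
J.~Bernigaud, I.~de Medeiros Varzielas, M.~Levy and J.~Talbert, {\it Revisiting the Universal Texture Zero of Flavour: a Markov Chain Monte Carlo Analysis}, arXiv:2211.15700.

\bibitem{GJ}
H.~Georgi and C.~Jarlskog, {\it A new lepton-quark mass relation in a unified theory}, Phys. Lett. {\bf B86} (1979) 297.

\bibitem{IvoLuca}
I.~de Medeiros Varzielas and L.~Merlo, {\it Ultraviolet Completion of Flavour Models}, JHEP {\bf 02} (2011) 062, arXiv:1011.6662.

\bibitem{Feldmann}
T.~Feldmann, F.~Hartmann, W.~Kilian and C.~Luhn, {\it Combining Pati-Salam and Flavour Symmetries}, arXiv:1506.00782.

\bibitem{AKLS}
S.~Antusch, S.~F. King, C.~Luhn and M.~Spinrath, {\it Right unitarity triangles and tri-bimaximal mixing from discrete symmetries and unification}, arXiv:1103.5930.

\bibitem{screening}
M.~Lindner, M.~A. Schmidt and A.~Yu. Smirnov, {\it Screening of Dirac flavor structure in the seesaw and neutrino mixing}, hep-ph/0505067.

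\bibitem{AntuschMaurer}
S.~Antusch and V.~Maurer, {\it Running quark and lepton parameters at various scales}, arXiv:1306.6879.

\bibitem{CP}
P.~H. Chankowski and S.~Pokorski, {\it Quantum corrections to neutrino masses and mixing angles}, Int. J. Mod. Phys. {\bf A17} (2002) 575, hep-ph/0110249.

\bibitem{AKM}
S.~Antusch, S.~F. King and M.~Malinsk\'y, {\it Perturbative Estimates of Lepton Mixing Angles in Unified Models}, arXiv:0810.3863.

\bibitem{FLAG}
Flavour Lattice Averaging Group, Y.~Aoki et al., {\it FLAG Review 2024}, arXiv:2411.04268.

\bibitem{PDG}
Particle Data Group, S.~Navas et al., {\it Review of Particle Physics}, Phys. Rev. {\bf D110} (2024) 030001.

\bibitem{RossSerna}
G.~G. Ross and M.~Serna, {\it Unification and fermion mass structure}, arXiv:0704.1248.

\end{thebibliography}

\end{document}
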